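\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cin}{\chi^{\mathrm{in}}}
\newcommand{\cout}{\chi^{\mathrm{out}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\opt}{opt}
\allowdisplaybreaks

\begin{document}

\title[Convex hulls for one-factor quadratics with indicators]{Compact convex hulls for one-factor and star quadratics with indicators}
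\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the epigraph of a convex quadratic with indicators whose matrix is a positive diagonal matrix plus or minus a rank-one matrix. The sign decides whether a compact ideal formulation exists. For the minus sign, and for all matrices supported on a star, the closed convex hull is described by one semidefinite constraint of order $O(n)$ and $O(n^2)$ linear constraints. The continuous variables may be free, sign-constrained, bounded or semi-continuous, and the result extends to any finite union of intervals. Earlier ideal formulations have exponential size already for stars with free variables. For the plus sign, every semidefinite formulation has superpolynomial size. The constraints of our formulation do not depend on the matrix. Hence, for an arbitrary convex quadratic, they are at least as strong as every decomposition into stars and two-variable terms. The proof writes each supporting inequality as the variance of a sum along a random walk plus products of bounds.
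\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Q\in\R^{n\times n}$ be positive semidefinite, let $B\subseteq\R^n$ be a closed box containing the origin, such as $\R^n$ or $\R^n_+$, and consider
\begin{equation}\label{eq:problem}
\min\big\{a'x+b'y+y'Qy:\ y_i(1-x_i)=0,\ i\in N;\ x\in\{0,1\}^n,\ y\in B\big\},
\end{equation}
where $N=\{1,\dots,n\}$. Sparse regression, outlier detection and portfolio selection with fixed charges all contain this structure. Strong relaxations of \eqref{eq:problem} are built by splitting $Q$ into simple terms and replacing the mixed-integer epigraph of each term by its convex hull. It is therefore important to know for which matrices this hull has a small description.

For diagonal $Q$ the hull is given by the perspective reformulation \cite{akturk,frangioni,gunluk}. Two-variable quadratics are treated in \cite{ag-mmatrix,derosa,fgh,hga}. Atamt\"urk and G\'omez describe the hull of a rank-one quadratic with free variables \cite{ag-rankone} and, by lifting supermodular inequalities, with nonnegative variables \cite{ag-super}. Their motivation in \cite{ag-super} is the factor model, in which $Q$ is a diagonal matrix plus a matrix of low rank, and they convexify the two parts separately. Han and G\'omez \cite{hangomez} handle rank $k$ with $O(n^k)$ disjunctions. Wei et al.\ \cite{wei} reduce the case of a positive definite $Q$ and free variables to a polytope with $2^n$ vertices.

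Few compact descriptions are known when $Q$ has full rank. They cover tridiagonal matrices \cite{liu-graph} and their inverses \cite{lee}. Choi et al.\ \cite{choi} unify these results and obtain formulations of size $O(n^{k+1})$ when the support graph of $Q$ is a tree with $k$ leaves. They point out that this size is exponential for a star, although \eqref{eq:problem} with free variables is solvable in polynomial time on every tree \cite{bhathena}. Stieltjes matrices also give tractable problems, by submodular minimization \cite{ag-mmatrix,hgp}, and the inequalities of \cite{liu-stieltjes} for them form an exponential family. Fattahi and G\'omez \cite{fattahi} obtain small formulations for banded matrices by asking for exactness only with high probability.

A related line of work asks when Shor's relaxation \cite{shor}, strengthened by the reformulation-linearization technique (RLT) \cite{sherali}, is exact. For submodular quadratics over a box, without indicators, Kim and Kojima \cite{kim} prove exactness under a sign condition on the linear term. Burer et al.\ \cite{burer} prove it for all linear terms when $n\le3$ and give a counterexample with $n=4$.

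\subsection*{Contributions}
We convexify a diagonal term and a rank-one term \emph{jointly}. Let $D$ be diagonal and $f\in\R^n$.

Our main result, Theorem~\ref{thm:hull}, concerns $Q=D-ff'$ and the limits of such matrices, which include all stars. Split the domain of each variable at its breakpoints, for instance into a negative part, zero and a positive part. Then Shor's relaxation with first-level RLT describes the closed convex hull of the epigraph. There is no condition on the dimension, the conditioning of $Q$, the signs of $f$ or the bounds on $y$. To the best of our knowledge, no ideal formulation of subexponential size was known for this class, or even for stars.

For $Q=D+ff'$ with $D\succ0$ and $f$ of full support, the answer is the opposite. Theorem~\ref{thm:plus} shows that no such matrix admits an ideal semidefinite formulation of polynomial size. Thus the separate convexifications of \cite{ag-super} cannot be completed to a compact joint one.

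The relaxation is defined for every $Q$, and it implies the hull inequalities of all decompositions of $Q$ into terms covered by Theorem~\ref{thm:hull}. No decomposition has to be chosen.

We do not settle whether all trees admit compact ideal formulations. We do show that stars are the only trees on which this relaxation is ideal for every $Q$.

\begin{example}
To estimate a mean from observations $d_1,\dots,d_n$ that contain outliers, one minimizes $\sum_i(d_i-\mu-y_i)^2+a'x$ subject to $y_i(1-x_i)=0$. Eliminating $\mu$ gives \eqref{eq:problem} with $B=\R^n$ and $Q=I-\one\one'/n$. Since $Q\one=0$, no nonzero nonnegative diagonal matrix can be extracted from $Q$, and the perspective reformulation does not apply. The rank is $n-1$, so the low-rank formulations have exponential size. Theorem~\ref{thm:hull} gives an ideal formulation with one matrix variable of order $6n+1$. \qed
\end{example}

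\subsection*{Outline}
In \S\ref{sec:prelim} we define the relaxation and state the main theorem. In \S\ref{sec:previous} we relate it to known hulls, and in \S\ref{sec:hull} we prove it. In \S\ref{sec:explicit} we give the explicit semidefinite formulation and apply it to general matrices. In \S\ref{sec:limits} we prove the two negative results, and \S\ref{sec:conclusions} lists open questions.

\subsection*{Notation}
We write $\one$ for the all-ones vector and $w(S)=\sum_{j\in S}w_j$. For $L\le U$, possibly infinite, $\med(L,z,U)$ is the point of $[L,U]$ nearest to $z$. The support graph of $Q$ has an edge $ii'$ whenever $i\ne i'$ and $Q_{ii'}\ne0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pieces}
We use the multiple-choice model of a union of intervals, see \cite{vielma}. Each $i\in N$ has nonempty closed intervals $I_{i1},\dots,I_{ik_i}$, called \emph{pieces}, with $\sup I_{is}\le\inf I_{i,s+1}$. A piece may be unbounded or a single point. Let $K=\sum_ik_i$ and
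\begin{align*}
Z&=\Big\{(x,y)\in\{0,1\}^K\times\R^n:\ \textstyle\sum_sx_{is}=1,\ \ y_i\in I_{is}\text{ if }x_{is}=1,\ \ i\in N\Big\},\\
X(Q)&=\big\{(x,y,t):\ (x,y)\in Z,\ y'Qy\le t\big\}.
\end{align*}
A nonnegative variable with an indicator has the pieces $\{0\},[0,\infty)$. A free one has $(-\infty,0],\{0\},[0,\infty)$, and finite bounds truncate these pieces. A semi-continuous one has $\{0\},[\ell,u]$. In each case the usual indicator is one minus the binary variable of the piece $\{0\}$. Hence the epigraph in \eqref{eq:problem} is an affine image of a set $X(Q)$ with $K\le3n$.

If $Q\succ0$, then $X(Q)$ is a finite union of closed convex sets with the same recession cone. Its convex hull is therefore closed \cite[Corollary 9.8.1]{rockafellar}. The same holds for the epigraph in \eqref{eq:problem}.

\subsection{Linearized products}
Put $y_{is}=y_ix_{is}$. Let $\cA_i$ be the space of functions on $Z$ spanned by $x_{is}$ and $y_{is}$, $1\le s\le k_i$. These are the functions of variable $i$ that are affine on each piece. Let $\cA=\sum_i\cA_i$, and let $\cA^2$ be the span of the products of two functions in $\cA$.

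A \emph{bound factor} is a function that lies in some $\cA_i$ and is nonnegative on $Z$. Every bound factor is a nonnegative combination of the functions
\begin{equation}\label{eq:factors}
x_{is},\qquad y_{is}-(\inf I_{is})\,x_{is},\qquad(\sup I_{is})\,x_{is}-y_{is},
\end{equation}
where those with an infinite endpoint are omitted.

\begin{definition}
A \emph{linearization} is a linear functional $\Lambda$ on $\cA^2$ such that $\Lambda(1)=1$, $\Lambda(p^2)\ge0$ for all $p\in\cA$, and $\Lambda(gg')\ge0$ for all bound factors $g,g'$. We let
\[
\cR(Q)=\big\{(\Lambda(x),\Lambda(y),t):\ \Lambda\text{ is a linearization},\ \Lambda(y'Qy)\le t\big\}.
\]
\end{definition}

This is Shor's relaxation with first-level RLT, written without coordinates. Its matrix form is given in \S\ref{sec:explicit}. Evaluation at a point of $Z$ is a linearization, so $\cR(Q)$ is a convex set containing $X(Q)$.

\subsection{The matrix class}
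Let $\cQ$ be the set of positive semidefinite matrices in the closure of $\{D-ff':D\text{ diagonal},\ f\in\R^n\}$. Among positive semidefinite matrices, membership depends only on the off-diagonal entries.

If all off-diagonal nonzeros of $Q\succeq0$ lie in row and column $1$, then $Q\in\cQ$. Indeed, take $f_1=1/\varepsilon$ and $f_i=-\varepsilon Q_{1i}$ for $i>1$, and let $\varepsilon\to0$. Thus $\cQ$ contains all positive semidefinite matrices supported on a star.

\begin{theorem}[Convex hull]\label{thm:hull}
For every $Q\in\cQ$ and every choice of pieces,
\[
\cl\conv X(Q)=\cl\cR(Q).
\]
If moreover $Q\succ0$, then $\conv X(Q)=\cR(Q)$.
\end{theorem}

\section{Previous results as special cases}\label{sec:previous}

\subsection{One variable}
Applying $\Lambda(p^2)\ge0$ to combinations of $x_{is}$ and $y_{is}$ gives $\Lambda(y_{is}^2)\Lambda(x_{is})\ge\Lambda(y_{is})^2$. This is the perspective inequality \cite{akturk,frangioni,gunluk}.

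\subsection{Two and three variables}
Every positive semidefinite matrix of order two is in $\cQ$. Theorem~\ref{thm:hull} therefore describes the epigraph hulls of \cite{ag-mmatrix,hga}, and it allows arbitrary bounds.

A positive semidefinite matrix of order three is in $\cQ$ exactly when $Q_{12}Q_{13}Q_{23}\le0$. This inequality holds for every $D-ff'$. If the product is zero, $Q$ is supported on a star. If it is negative, take $f_1^2=-Q_{12}Q_{13}/Q_{23}$ and $f_i=-Q_{1i}/f_1$ for $i=2,3$. In particular, the rank-one matrices of \cite{ag-super} are outside $\cQ$ when $n\ge3$, and the two results are complementary.

\subsection{Binary variables}
With the pieces $\{0\},\{1\}$ and $f\ge0$, the quadratic is a submodular set function. Its epigraph hull is then given by the McCormick inequalities \cite{padberg}, or by the greedy inequalities of Edmonds \cite{edmonds}. The chain inequalities below are greedy inequalities with the continuous variables restored.

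\section{Convex hull via chain inequalities}\label{sec:hull}

Until \S\ref{sec:proof} we assume that
\begin{equation}\label{eq:normal}
Q=\Diag(w)-ww',\qquad w>0,\qquad w(N)<1,
\end{equation}
and we fix $b\in\R^n$ and put $G(y)=y'Qy+b'y$.

In \S\ref{sec:chain} we introduce one inequality for each order in which the variables can move up through their pieces. Ordering thresholds in this way is standard in submodular minimization \cite{bach,hgp}. Our task is to derive these exponentially many inequalities from the relaxation. In \S\ref{sec:refine} we break the motion into elementary steps. In \S\ref{sec:walk} we attach a random walk to the steps, and in \S\ref{sec:certificate} the walk supplies the squares and products that we need.

\subsection{The chain inequalities}\label{sec:chain}

Define $\chi_{is}=\sum_{s'\ge s}x_{is'}$, so that $\chi_{i1}=1$ and $\chi_{i,k_i+1}=0$. An ordering $\chi^{(1)},\dots,\chi^{(R)}$ of the functions $\chi_{is}$ with $2\le s\le k_i$ is \emph{admissible} if $\chi_{is}$ always precedes $\chi_{i,s+1}$. For $0\le r\le R$, let $x^r$ be the choice of pieces at which exactly the first $r$ of these functions equal one. Let $F_r=\min\{G(y):(x^r,y)\in Z\}$.

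\begin{proposition}\label{prop:chain}
For every admissible ordering and every linearization $\Lambda$,
\begin{equation}\label{eq:chain}
\Lambda(G)\ge F_0+\sum_{r=1}^R(F_r-F_{r-1})\,\Lambda(\chi^{(r)}).
\end{equation}
\end{proposition}

We first rewrite $G$ in incremental form. Between consecutive pieces of $i$ insert the \emph{gap} $[\sup I_{is},\inf I_{i,s+1}]$. The pieces and gaps of positive length are the \emph{segments} of $i$. For a segment $j=[L_j,U_j]$ of $i$, put
\[
u_j=\med(L_j,y_i,U_j)\in\cA_i,\qquad w_j=w_i.
\]
If $j$ is the piece $I_{is}$, let $(\cin_j,\cout_j)=(\chi_{is},\chi_{i,s+1})$. If $j$ is the gap after $I_{is}$, let $\cin_j=\cout_j=\chi_{i,s+1}$. On $Z$ we have
\begin{equation}\label{eq:comp}
\cin_j\ge\cout_j,\qquad\cin_j=0\ \Rightarrow\ u_j=L_j,\qquad\cout_j=1\ \Rightarrow\ u_j=U_j.
\end{equation}
The segments of $i$ tile the convex hull of the domain of $y_i$. Therefore $y_i-\sum_ju_j$ and $y_i^2-\sum_ju_j^2$, summed over these segments, are constant on $Z$. Up to an additive constant, which we drop, $G(y)=H(u)$ with
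\begin{equation}\label{eq:H}
H(v)=\sum_jw_j\big(v_j^2+2m_jv_j\big)-\Big(\sum_jw_jv_j\Big)^2
\end{equation}
for suitable numbers $m_j$.

\subsection{Elementary steps}\label{sec:refine}

We may replace a segment by several \emph{copies}. The copies inherit $u_j$, $L_j$, $U_j$, $m_j$, $\cin_j$ and $\cout_j$, and they have positive weights that sum to $w_j$. Formula \eqref{eq:H} then defines a function with one argument per copy, and $H(u)$ does not change.

Give each copy one of the \emph{modes} low, free or high. If the free copies have total weight less than one, the system
\begin{equation}\label{eq:state}
z=\sum_jw_jv_j,\qquad
v_j=\begin{cases}L_j&\text{if $j$ is low},\\ \med(L_j,z-m_j,U_j)&\text{if $j$ is free},\\ U_j&\text{if $j$ is high}\end{cases}
\end{equation}
has a unique solution, by contraction in $z$. We call it the \emph{state} of these modes. The equations \eqref{eq:state} are the optimality conditions for minimizing $H$ with the low and high copies fixed and the free ones in $[L_j,U_j]$, which is a convex problem.

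Initially the copies of the first pieces $I_{i1}$ are free and all other copies are low. A \emph{step} $k$ changes the mode of one copy $e(k)$. An \emph{opening} step turns it from low to free and has the indicator $\theta_k=\cin_{e(k)}$. A \emph{closing} step turns it from free to high and has the indicator $\theta_k=\cout_{e(k)}$. We write $(v^k,z^k)$ for the state after $k$ steps.

\begin{lemma}\label{lem:steps}
There are copies and steps $1,\dots,M$ with the following properties.
\begin{enumerate}
\item[(a)] Every copy is free in some state. In every state the free copies have total weight less than one, and $z^0\le\dots\le z^M$.
\item[(b)] If $j$ is free in states $k-1$ and $k$, then neither $m_j+L_j$ nor $m_j+U_j$ lies strictly between $z^{k-1}$ and $z^k$.
\item[(c)] The steps with indicator $\chi^{(1)}$ come first, then those with indicator $\chi^{(2)}$, and so on. For $0\le r\le R$, the state reached after the first $r$ of these groups has $H(v^k)=F_r$.
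\end{enumerate}
\end{lemma}
\begin{proof}
Go through $\chi^{(1)},\dots,\chi^{(R)}$ in order. For $\chi_{is}$ perform four \emph{phases}: close $I_{i,s-1}$, open the following gap, close that gap, and open $I_{is}$. Skip the phases of intervals of length zero.

For the moment, regard each segment as a continuum of copies labeled by $\lambda\in[0,1]$. Apply the $p$-th phase to the copy $\lambda$ at time $\tau=p-1+\lambda$. At time $\tau$, system \eqref{eq:state} becomes an equation $z=\Phi(\tau,z)$. For each label, at most one segment of each variable is free. Hence the free weight is at most $w(N)<1$, and $\Phi$ is Lipschitz in $z$ with this constant. Also, $\Phi$ is continuous and nondecreasing in $\tau$. So the solution $z(\tau)$ is continuous and nondecreasing.

Finitely many of the numbers $m_j+L_j$ and $m_j+U_j$ are attained by $z(\cdot)$. Choose $0=\lambda_0<\dots<\lambda_q=1$ so that each of them is first attained at a time of the form $p+\lambda_h$, with $p$ an integer. Split every segment $j$ into $q$ copies of weights $w_j(\lambda_h-\lambda_{h-1})$, and every phase into the corresponding $q$ steps. This gives (a) and (b).

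After the phases of $\chi^{(1)},\dots,\chi^{(r)}$, the segments below the piece chosen by $x^r$ are high, those above it are low, and that piece is free. All copies of a segment then have the same value, and \eqref{eq:state} gives the optimality conditions for $F_r$. This proves (c).
\end{proof}

By (c), inequality \eqref{eq:chain} says that $\Lambda(\Psi)\ge0$, where
\begin{equation}\label{eq:Psi}
\Psi=H(u)-H(v^0)-\sum_{k=1}^M\big(H(v^k)-H(v^{k-1})\big)\theta_k.
\end{equation}
From now on we use only (a) and (b). Call a copy $j$ \emph{active} in state $k$ if it is free and $L_j\le z^k-m_j\le U_j$.

\begin{lemma}\label{lem:active}
To prove $\Lambda(\Psi)\ge0$, we may assume that every copy is active in some state.
\end{lemma}
\begin{proof}
Suppose that $j$ is never active, and let it be free in the states $k_1,\dots,k_2$. By (a) and (b), either $z^k-m_j>U_j$ in all these states or $z^k-m_j<L_j$ in all of them. In the first case raise $m_j$ to $m_j'=z^{k_1}-U_j$. In the second case lower it to $m_j'=z^{k_2}-L_j$. The states do not change, (a) and (b) still hold, and $j$ becomes active in one state.

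The function $\Psi$ changes by $2w_j(m_j'-m_j)$ times
\[
u_j-v_j^0-\sum_k(v_j^k-v_j^{k-1})\theta_k=
\begin{cases}
u_j-U_j+(U_j-L_j)(1-\cin_j)&\text{in the first case},\\
u_j-L_j-(U_j-L_j)\cout_j&\text{in the second case}.
\end{cases}
\]
Here the last term is absent if $\cin_j\equiv1$ or $\cout_j\equiv0$, respectively. By \eqref{eq:comp}, the first expression is nonpositive on $Z$ and the second is nonnegative. So the old $\Psi$ is the new one plus a bound factor $g$, and $\Lambda(g)=\Lambda(1\cdot g)\ge0$.
\end{proof}

Since $z^k$ is nondecreasing, copy $j$ is now active in a nonempty interval of states $[\alpha_j,\beta_j]$, and
\begin{equation}\label{eq:traj}
v_j^k=\begin{cases}L_j&\text{if }k<\alpha_j,\\ z^k-m_j&\text{if }\alpha_j\le k\le\beta_j,\\ U_j&\text{if }k>\beta_j.\end{cases}
\end{equation}
In particular, $L_j$ is finite if $\alpha_j>0$, and $U_j$ is finite if $\beta_j<M$.

For a step $k$ put $\Delta_k=v^k-v^{k-1}$ and $\delta_k=z^k-z^{k-1}$. Let $S_k$ be the set of copies active in both states $k-1$ and $k$, and let $W_k=1-w(S_k)>0$. The copies in $S_k$ move by $\delta_k$. The copy $e(k)$ is not in $S_k$, and we denote its move by $\gamma_k$. By (b), no other copy moves. The first equation in \eqref{eq:state} therefore gives
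\begin{equation}\label{eq:balance}
W_k\delta_k=w_{e(k)}\gamma_k,\qquad 0\le\gamma_k\le U_{e(k)}-L_{e(k)}.
\end{equation}
If $\delta_k=0$, nothing moves. If $\delta_k>0$, then $e(k)$ moves, and \eqref{eq:traj} shows that
\begin{equation}\label{eq:ends}
k=\alpha_{e(k)}\ \text{ for an opening step},\qquad k=\beta_{e(k)}+1\ \text{ for a closing step}.
\end{equation}

\subsection{A random walk on the copies}\label{sec:walk}

We define a random sequence $\xi_0,\dots,\xi_M$. Each $\xi_k$ is either a copy active in state $k$ or an idle symbol $\circ$.

Let $\xi_0=j$ with probability $w_j$ for each $j$ active in state $0$, and let $\xi_0=\circ$ otherwise. If $\xi_{k-1}\in S_k$, let $\xi_k=\xi_{k-1}$. Call the complementary event $P_k$. On $P_k$, draw $\xi_k$ independently of the past: it equals $j$ with probability $w_j/W_k$ for each $j$ with $\alpha_j=k$, and $\circ$ otherwise. By (a), these probabilities sum to less than one.

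By induction, $\xi_k=j$ has probability $w_j$ for every $j$ active in state $k$, and $P_k$ has probability $W_k$. The event $P_k$ can be read from either $\xi_{k-1}$ or $\xi_k$. Given $P_k$, the past $(\xi_0,\dots,\xi_{k-1})$ and the future $(\xi_k,\dots,\xi_M)$ are independent.

Let $V_j$ be the indicator that the walk visits $j$. If it does, it stays at $j$ throughout $[\alpha_j,\beta_j]$. Thus $\E V_j=w_j$, and $V_hV_j=0$ when $h\ne j$ and their intervals meet. Write $h\prec j$ if $\beta_h<\alpha_j$, and put $\pi_{hj}=\E[V_hV_j]$. For $Y(v)=\sum_jV_jv_j$ we obtain
\begin{equation}\label{eq:var}
\Var Y(v)=\sum_jw_jv_j^2-\Big(\sum_jw_jv_j\Big)^2+2\sum_{h\prec j}\pi_{hj}v_hv_j.
\end{equation}
The mean of $Y(\Delta_k)$ is $\delta_k$, and its centered version is
\begin{equation}\label{eq:sigma}
\sigma_k=Y(\Delta_k)-\delta_k=\gamma_kV_{e(k)}-\delta_k1_{P_k}.
\end{equation}

\begin{lemma}\label{lem:orth}
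If $k$ is an opening step, then $\E[\sigma_k\varphi]=0$ for every function $\varphi$ of $\xi_0,\dots,\xi_{k-1}$. If $k$ is a closing step, the same holds for every function $\varphi$ of $\xi_k,\dots,\xi_M$.
\end{lemma}
\begin{proof}
If $\delta_k=0$, then $\sigma_k=0$. Otherwise, by \eqref{eq:ends}, the event $V_{e(k)}=1$ is contained in $P_k$. It is determined by $\xi_k$ for an opening step and by $\xi_{k-1}$ for a closing step. In either case it is independent of $\varphi$ given $P_k$. Its conditional probability is $w_{e(k)}/W_k$, which equals $\delta_k/\gamma_k$ by \eqref{eq:balance}. The claim follows from \eqref{eq:sigma}.
\end{proof}

\subsection{The certificate}\label{sec:certificate}

For $c\in\{0,1\}^M$ define the affine interpolations
\[
\hat v(c)=v^0+\sum_kc_k\Delta_k,\qquad
\hat H(c)=H(v^0)+\sum_kc_k\big(H(v^k)-H(v^{k-1})\big),
\]
and let $\rho_{jk}=\E[V_j\sigma_k]$.

\begin{lemma}\label{lem:identity}
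For all $v$ and all $c\in\{0,1\}^M$,
\begin{equation}\label{eq:identity}
H(v)-\hat H(c)=\Var Y\big(v-\hat v(c)\big)+2T(v,c),
\end{equation}
where
\begin{align*}
T(v,c)={}&\sum_{h\prec j}\pi_{hj}(U_h-v_h)(v_j-L_j)-\sum_{j,l:\ \beta_j<l}\rho_{jl}(U_j-v_j)\,c_l\\
&-\sum_{k,j:\ k\le\alpha_j}\rho_{jk}(1-c_k)(v_j-L_j)+\sum_{k<l}\E[\sigma_k\sigma_l](1-c_k)\,c_l.
\end{align*}
\end{lemma}
\begin{proof}
All bounds that occur in $T$ are finite, by \eqref{eq:traj}. Let
\[
\tilde H(v)=H(v)-2\sum_{h\prec j}\pi_{hj}(U_h-v_h)(v_j-L_j),\qquad\psi=\tfrac12\nabla\tilde H.
\]
By \eqref{eq:var}, the quadratic part of $\tilde H$ is $\Var Y(v)$. Hence $\psi_j(v+\Delta_k)-\psi_j(v)=\rho_{jk}$. For $\alpha_j\le k\le\beta_j$, equation \eqref{eq:traj} gives
\[
\psi_j(v^k)=w_j(v_j^k+m_j-z^k)+\sum_{h\succ j}\pi_{jh}(v_h^k-L_h)-\sum_{h\prec j}\pi_{hj}(U_h-v_h^k)=0.
\]
It follows that $\rho_{jk}=0$ for $\alpha_j<k\le\beta_j$, and that
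\begin{equation}\label{eq:grad}
\psi_j(\hat v(c))=\sum_{l>\beta_j}\rho_{jl}c_l-\sum_{k\le\alpha_j}\rho_{jk}(1-c_k).
\end{equation}
Now use the expansion
\[
\tilde H(v)=\Var Y(v-\hat v)+2\psi(\hat v)'v+\big[\tilde H(\hat v)-2\psi(\hat v)'\hat v\big],\qquad\hat v=\hat v(c).
\]
By \eqref{eq:grad}, the term $2\psi(\hat v)'v$ differs from the contribution of the two middle sums of $T$ to \eqref{eq:identity} by an affine function of $c$. The bracket is a polynomial in $c$ with quadratic part $-\Var Y(\sum_kc_k\Delta_k)$. For $k<l$, its coefficient of $c_kc_l$ is $-2\E[\sigma_k\sigma_l]$, which matches the last sum. Since $c_k^2=c_k$, the difference between the two sides of \eqref{eq:identity} is an affine function of $c$ alone.

Take $v=v^k$, and let $c$ consist of $k$ ones followed by zeros. By \eqref{eq:traj}, both sides of \eqref{eq:identity} vanish. These $M+1$ vectors $c$ are affinely independent, so the difference is zero.
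\end{proof}

Some coefficients in $T$ can be negative. The next lemma shows that they cancel along each path of the walk.

\begin{lemma}\label{lem:products}
On $Z$, the function $T(u,\theta)$ is a nonnegative combination of products of two bound factors.
\end{lemma}
\begin{proof}
Write each coefficient of $T$ as an expectation. By Lemma~\ref{lem:orth}, a term vanishes if its later index $l$ is an opening step or its earlier index $k$ is a closing step. Discard these terms. Then $T(u,\theta)=\E\,T_\xi$, where
\begin{align*}
T_\xi={}&\sum_{h\prec j}V_hV_j(U_h-u_h)(u_j-L_j)-\sum_{\beta_j<l}V_j\sigma_l(U_j-u_j)\theta_l\\
&-\sum_{k\le\alpha_j}\sigma_kV_j(1-\theta_k)(u_j-L_j)+\sum_{k<l}\sigma_k\sigma_l(1-\theta_k)\theta_l,
\end{align*}
with $k$ ranging over opening steps and $l$ over closing steps. It suffices to prove the claim for $T_\xi$, for each outcome of the walk.

Fix an outcome. Make a list of the visited copies and of the steps $k$ for which $\delta_k>0$ and $P_k$ occurs. All other steps have $\sigma_k=0$. Order the list in time, with step $k$ before copy $j$ if $k\le\alpha_j$ and after it if $k>\beta_j$. One of the two holds, because $P_k$ does not occur while the walk stays at $j$. Give each item $o$ of the list a pair of functions $(A_o,B_o)$:
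\[
\begin{array}{lll}
\text{copy }j:&A=U_j-u_j,&B=u_j-L_j;\\[2pt]
\text{opening step }k:&A=(\delta_k-\gamma_kV_{e(k)})(1-\theta_k),&B=0;\\[2pt]
\text{closing step }l:&A=0,&B=(\delta_l-\gamma_lV_{e(l)})\theta_l.
\end{array}
\]
By \eqref{eq:sigma},
\begin{equation}\label{eq:ordered}
T_\xi=\sum_{o\text{ before }o'}A_oB_{o'}.
\end{equation}
A copy with $U_j=\infty$ can only be the last item, and one with $L_j=-\infty$ only the first. So no infinite quantity enters \eqref{eq:ordered}.

Suppose that $k$ is a listed opening step and $j=e(k)$ is visited. By \eqref{eq:ends}, $j$ is the item right after $k$. Move the term $-\gamma_k(1-\cin_j)$ from $A_k$ to $A_j$. In \eqref{eq:ordered} this only removes its product with $B_j=u_j-L_j$, which is zero on $Z$ by \eqref{eq:comp}. Do this for all such steps.

Next, suppose that $l$ is a listed closing step and $j=e(l)$ is visited. Then $j$ is the item right before $l$. Move the term $-\gamma_l\cout_j$ from $B_l$ to $B_j$. This only removes its product with the current $A_j$. That product is zero as well, since $\cout_j=1$ forces $u_j=U_j$ and $\cin_j=1$.

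After these moves, \eqref{eq:ordered} still holds, and each nonzero factor in it is one of
\[
\delta_k(1-\theta_k),\qquad\delta_l\theta_l,\qquad U_j-u_j-\gamma(1-\cin_j),\qquad u_j-L_j-\gamma\cout_j,
\]
with $0\le\gamma\le U_j-L_j$ by \eqref{eq:balance}. By \eqref{eq:comp}, all of these are bound factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Substituting $v=u$ and $c=\theta$ in \eqref{eq:identity} gives
\[
\Psi=\Var Y\big(u-\hat v(\theta)\big)+2T(u,\theta).
\]
The entries of $u-\hat v(\theta)$ lie in $\cA$, so the variance is a finite sum of squares of functions in $\cA$. Together with Lemma~\ref{lem:products}, this gives $\Lambda(\Psi)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hull}}\label{sec:proof}

Since $\conv X(Q)\subseteq\cR(Q)$, it suffices to show that every inequality $a'x+b'y+\tau t\ge\kappa$ valid for $X(Q)$ holds on $\cR(Q)$. The claim for $Q\succ0$ then follows because $\conv X(Q)$ is closed.

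Validity forces $\tau\ge0$. If $\tau=0$, then $a'x+b'y-\kappa$ is a sum of bound factors, because $Z$ is a product over $i$. Hence $\Lambda$ is nonnegative on it. If $\tau>0$, we scale to $\tau=1$ and must show that every linearization satisfies
\begin{equation}\label{eq:goal}
\Lambda(a'x+b'y+y'Qy)\ge\opt(Q):=\inf_{(x,y)\in Z}\ a'x+b'y+y'Qy.
\end{equation}

\paragraph{\textit{Case 1: $Q$ has the form \eqref{eq:normal}}}
Since $\Lambda(\chi_{is})-\Lambda(\chi_{i,s+1})=\Lambda(x_{is})\ge0$, there is an admissible ordering along which $\Lambda(\chi^{(r)})$ is nonincreasing. Put $\chi^{(0)}=1$, $\chi^{(R+1)}=0$ and $\mu_r=\Lambda(\chi^{(r)})-\Lambda(\chi^{(r+1)})$. Then $\mu\ge0$, $\sum_r\mu_r=1$ and $\Lambda(x)=\sum_r\mu_rx^r$. By Proposition~\ref{prop:chain},
\[
\Lambda(a'x+G)\ge\sum_{r=0}^R\mu_r(a'x^r+F_r)\ge\opt(Q).
\]

\paragraph{\textit{Case 2: $Q=D-ff'\succ0$ and $f$ has full support}}
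The diagonal entries $d_i$ of $D$ are positive. Substitute $y_i=(f_i/d_i)\tilde y_i$, reversing the order of the pieces if $f_i<0$. This preserves the spaces $\cA_i$ and the bound factors. The new matrix is $\Diag(w)-ww'$ with $w_i=f_i^2/d_i$. Its quadratic form at $\one$ is $w(N)(1-w(N))$, which must be positive. So Case 1 applies.

\paragraph{\textit{Case 3: $Q\in\cQ$ and $Q\succ0$}}
Such a matrix is a limit of matrices from Case 2. For fixed $\Lambda$, the left side of \eqref{eq:goal} is continuous in $Q$. The right side is continuous at $Q$, since the minimizers for nearby matrices stay in a compact set.

\paragraph{\textit{Case 4: $Q\in\cQ$}}
Apply Case 3 to $Q+\varepsilon I$, use $\opt(Q+\varepsilon I)\ge\opt(Q)$, and let $\varepsilon\to0$. \qed

\begin{remark}
Case 1 is also a rounding procedure. Given an optimal $\Lambda$, sort the values $\Lambda(\chi_{is})$. One of the resulting $R+1\le K$ choices of pieces is optimal. The random walk is needed only in the proof. \qed
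\end{remark}

\section{Explicit form of the relaxation}\label{sec:explicit}

\subsection{The semidefinite formulation}
Let $\Gamma$ be a symmetric matrix of order $2K+1$, indexed by the symbols $1$, $x_{is}$ and $y_{is}$. For linear combinations $g,g'$ of these symbols, write $\Gamma[g,g']$ for the associated bilinear form. Consider the system
\begin{subequations}\label{eq:sdp}
\begin{align}
&\Gamma\succeq0,\qquad\Gamma[1,1]=1,\\
&\Gamma\big[\textstyle\sum_sx_{is}-1,\,\cdot\,\big]=0,&&i\in N,\label{eq:sdp-sum}\\
&\Gamma[y_{is}-\ell x_{is},\,\cdot\,]=0,&&\text{if }I_{is}=\{\ell\},\\
&\Gamma[g,g']=0,&&g\in\{x_{is},y_{is}\},\ g'\in\{x_{is'},y_{is'}\},\ s\ne s',\label{eq:sdp-cross}\\
&\Gamma[g,g']\ge0,&&g,g'\text{ in the list \eqref{eq:factors}}.
\end{align}
\end{subequations}
It has one semidefinite constraint and $O(K^2)$ linear constraints, and it does not involve $Q$.

\begin{proposition}\label{prop:sdp}
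A point $(\bar x,\bar y,t)$ lies in $\cR(Q)$ if and only if some solution $\Gamma$ of \eqref{eq:sdp} satisfies
\[
\bar x_{is}=\Gamma[1,x_{is}],\qquad\bar y_i=\sum_s\Gamma[1,y_{is}],\qquad t\ge\sum_{i,i'}Q_{ii'}\sum_{s,s'}\Gamma[y_{is},y_{i's'}].
\]
\end{proposition}
\begin{proof}
A linearization gives the solution $\Gamma[g,g']=\Lambda(gg')$. Conversely, a solution $\Gamma$ defines a functional on formal quadratic polynomials. We must check that it vanishes on every polynomial that is zero on $Z$.

Equations \eqref{eq:sdp-sum}--\eqref{eq:sdp-cross} imply the relations $x_{is}^2=x_{is}$ and $x_{is}y_{is}=y_{is}$. Call $x_{is}$ \emph{basic} if $s\ge2$, and call $y_{is}$ basic if $I_{is}$ has positive length. The equations reduce every quadratic polynomial to a combination of $1$, the basic symbols, the squares of the basic $y_{is}$, and the products of two basic symbols with different $i$. These functions are linearly independent on the product set $Z$, which proves the claim.
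\end{proof}

\subsection{General matrices}
Decomposition methods must decide how to split $Q$, and the strength of the resulting bound depends on that choice \cite{ag-rankone,fgh,hga}. For terms in $\cQ$, system \eqref{eq:sdp} makes the choice unnecessary.

\begin{corollary}\label{cor:decomp}
Let $(x,y,t)\in\cR(Q)$. For every decomposition $Q=Q^0+\sum_{h=1}^pQ^h$ with $Q^0\succeq0$ and $Q^1,\dots,Q^p\in\cQ$, there are $t_1,\dots,t_p$ such that
\[
t\ge y'Q^0y+\sum_ht_h,\qquad(x,y,t_h)\in\cl\conv X(Q^h),\quad h=1,\dots,p.
\]
\end{corollary}
\begin{proof}
Let $\Lambda$ be a linearization for the point, and let $t_h$ be its value on the quadratic form of $Q^h$. Theorem~\ref{thm:hull} gives the memberships. The value of $\Lambda$ on the form of $Q^0$ is at least $y'Q^0y$, because $\Lambda(q^2)\ge\Lambda(q)^2$ for all $q\in\cA$.
\end{proof}

Thus one semidefinite program is at least as strong as the best perspective reformulation, the best decomposition into two-variable terms, and the best decomposition into stars of any size.

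\section{Limits of the result}\label{sec:limits}

In this section $x\in\{0,1\}^n$ denotes the usual indicators of \eqref{eq:problem}.

\subsection{A diagonal plus a rank-one matrix}
A \emph{semidefinite lift of size $r$} represents a set as an affine image of an affine section of the cone of positive semidefinite matrices of order $r$. Lee, Raghavendra and Steurer \cite[Theorem 1.1]{lrs} prove that every such lift of the correlation polytope $\conv\{pp':p\in\{0,1\}^m\}$ has size $2^{\Omega(m^{2/13})}$. We transfer this bound through knapsack polytopes, in the spirit of \cite{avis,pokutta}.

\begin{theorem}\label{thm:plus}
Let $Q=D+ff'$, where $D\succ0$ is diagonal and $f$ has full support, and let $B\supseteq[0,\varepsilon]^n$ for some $\varepsilon>0$. Every semidefinite lift of the convex hull of
\[
X^0=\big\{(x,y,t)\in\{0,1\}^n\times B\times\R:\ y'Qy\le t,\ y_i(1-x_i)=0,\ i\in N\big\}
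\]
has size $2^{\Omega(n^{1/13})}$.
\end{theorem}
\begin{proof}
Let $A$ be a $0$--$1$ matrix with $n$ columns and rows $A_r$, and let $P=\conv\{\tilde x\in\{0,1\}^n:A\tilde x=\one\}$. Put $\kappa'=\sum_r(n+1)^rA_r$ and $\kappa_0=\sum_r(n+1)^r$. For binary $\tilde x$, uniqueness of digits shows that $A\tilde x=\one$ if and only if $\kappa'\tilde x=\kappa_0$.

Let $\tilde x_i=x_i$ if $f_i>0$ and $\tilde x_i=1-x_i$ otherwise. Choose $\eta>0$ so small that all $c_i=\eta\kappa_i/|f_i|$ are at most $\varepsilon$, and put $\beta=\eta(\kappa_0-\sum_{i:f_i<0}\kappa_i)$. Then $\sum_if_ic_ix_i-\beta=\eta(\kappa'\tilde x-\kappa_0)$. On $X^0$ we have
\begin{multline*}
t-2\sum_id_ic_iy_i+\sum_id_ic_i^2x_i-2\beta f'y+\beta^2\\
=(t-y'Qy)+\sum_id_i(y_i-c_ix_i)^2+(f'y-\beta)^2.
\end{multline*}
The left side is affine, and the right side is nonnegative. It vanishes exactly when $t=y'Qy$, $y_i=c_ix_i$ for all $i$, and $A\tilde x=\one$. Hence $P$ is an affine image of a face of $\conv X^0$, and a lift of $\conv X^0$ gives a lift of $P$ of the same size.

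Let $m=\lfloor\sqrt{n/2}\rfloor$. Take binary variables $p_i^a$ and $p_{ij}^{ab}$ for $a,b\in\{0,1\}$ and $i<j$ in $\{1,\dots,m\}$, with the equations
\[
p_i^0+p_i^1=1,\qquad p_{ij}^{a0}+p_{ij}^{a1}+p_i^{1-a}=1,\qquad p_{ij}^{0b}+p_{ij}^{1b}+p_j^{1-b}=1.
\]
There are $2m^2\le n$ variables, and we pad $A$ with zero columns. The solutions are exactly those with $p_i^0=1-p_i^1$ and $p_{ij}^{ab}=p_i^ap_j^b$. So $P$ projects onto the correlation polytope, and the bound follows from \cite{lrs}.
\end{proof}

\begin{remark}
The perfect matching polytope of $K_m$ is also of the form $P$, with $\binom m2$ variables. The recent preprint \cite{openai} gives a lower bound of $2^{\Omega(m)}$ for its semidefinite lifts. With that bound, the same proof yields $2^{\Omega(\sqrt n)}$. \qed
\end{remark}

\subsection{Other trees}
The counterexample of \cite{burer} is a nonconvex quadratic supported on a path with four nodes. The same graph is an obstruction for convex quadratics with indicators.

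\begin{proposition}\label{prop:path}
Let $B=\R^n_+$ or $B=\R^n$. For every tree that is not a star, there is a matrix $Q\succ0$ with this support graph for which $\cR(Q)$ is not an ideal formulation of \eqref{eq:problem}.
\end{proposition}
\begin{proof}
First let $n=4$ and $B=\R^4_+$, and take
\[
Q=\begin{pmatrix}3&-1&0&0\\-1&3&1&0\\0&1&3&-1\\0&0&-1&3\end{pmatrix},\qquad
\phi=y'Qy-2\cdot\one'y+\tfrac23(x_1+x_4)+\tfrac16(x_2+x_3)+\tfrac16.
\]
Up to the symmetry $i\leftrightarrow5-i$, the minimum of $\phi$ over free $y$ for each support of $x$ is as follows.
\[
\begin{array}{c|cccccccccc}
\text{support}&\emptyset&1&2&12&13&14&23&123&124&1234\\\hline
\text{minimum}&1/6&1/2&0&0&1/3&5/6&0&1/14&1/3&13/66
\end{array}
\]
So $\phi\ge0$ for both choices of $B$. It vanishes at five points $p^0,\dots,p^4$, with supports $12$, $2$, $23$, $3$, $34$ and continuous parts
\[
(\tfrac12,\tfrac12,0,0),\quad(0,\tfrac13,0,0),\quad(0,\tfrac14,\tfrac14,0),\quad(0,0,\tfrac13,0),\quad(0,0,\tfrac12,\tfrac12).
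\]

Suppose that $\Lambda(\phi)\ge0$ for all linearizations. The cone generated by squares and by products of bound factors is closed, being a sum of closed cones of nonnegative functions. If $\phi$ were outside it, a separating functional plus a small multiple of a point evaluation would give, after scaling, a linearization with $\Lambda(\phi)<0$. Hence, as polynomials,
\[
\phi=\sigma+\sum c(gg')\,gg'+\sum_i(\lambda_ix_i+\nu_iy_i)(1-x_i).
\]
Here $\sigma$ is a sum of squares of affine functions, $c\ge0$, and $g,g'$ range over the functions $x_i$, $1-x_i$ and $y_i$. Every term vanishes at $p^0,\dots,p^4$. This restricts the products that occur, and it shows that the Hessian of $\sigma$ annihilates each $p^k-p^{k-1}$. The $y_1$-row applied to $p^4-p^3$, the $x_3$-row applied to $p^1-p^0$, and the $y_1$-row applied to $p^2-p^1$ give
\begin{align*}
c(y_1x_4)+\tfrac16c(y_1y_3)+\tfrac12c(y_1y_4)&=0,\\
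c(x_1x_3)+\tfrac12c(y_1x_3)&=0,\\
c(y_1x_3)+\tfrac14c(y_1y_3)&=\tfrac16.
\end{align*}
These equations contradict $c\ge0$. So some linearization has $\Lambda(\phi)<0$, and the corresponding point of $\cR(Q)$ violates a valid linear inequality.

For $B=\R^4$, extend this $\Lambda$ by restricting functions to the points that use no negative piece. Finally, a tree that is not a star contains an induced path on four nodes. Extend $Q$ to a positive definite matrix with that tree as its support graph, and extend $\Lambda$ by restricting the new variables to the piece $\{0\}$. If the resulting point were in the convex hull, it would be a convex combination of feasible points whose new variables are zero. These points satisfy the violated inequality, a contradiction.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For a diagonal matrix minus a rank-one matrix, and for every star, the first level of the semidefinite RLT hierarchy over the pieces of the variables is an ideal formulation. For a positive diagonal matrix plus a rank-one matrix of full support, no semidefinite formulation of polynomial size is ideal.

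Two questions remain open. The first is whether all trees, or all matrices $D-FF'$ with a fixed number of columns in $F$, admit ideal formulations of polynomial size. By Proposition~\ref{prop:path}, such a formulation for trees must go beyond \eqref{eq:sdp}. The second is whether the semidefinite constraint in \eqref{eq:sdp} can be replaced by polynomially many conic quadratic constraints when $Q\in\cQ$.

\end{document}
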